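\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\renewcommand{\qedsymbol}{{\bf q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\bH}{\mathbf{H}}
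\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\WH}{WH}
\DeclareMathOperator{\ChE}{CE}

\begin{document}

\title{On the integral intersection motive\\ of Siegel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the weights in the boundary of Siegel varieties for motives with
coefficients in $\BZ_{(p)}$. For threefolds and $p$-small highest weights, the
interval of weights avoided is exactly the one found rationally by Wildeshaus if
$p$ is prime to the level, and it is empty otherwise. The result extends to any
genus when certain signed sums of coordinates of the highest weight are large.
From genus four on, such a condition cannot be dispensed with. We obtain
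self-dual, Hecke-equivariant intersection motives with $p$-integral
coefficients. \\

\noindent Keywords: Siegel varieties, weight structures, integral motives,
tilting modules, intersection motive.
\end{abstract}

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14G35 (11F46, 11F75, 14C15, 14F42, 20G05).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This article constructs intersection motives of Siegel varieties without
inverting a given prime $p$. Let $j$ be the immersion of a Siegel variety into
its Baily--Borel compactification, $i$ the complementary immersion, and $\CV$
the relative Chow motive attached to a dominant weight. In genus two, for the
weight $(k_1,k_2)$, Wildeshaus proved that $i^*j_*\CV$ avoids the weights
$-k+1,\ldots,k$, where $k=\min(k_1-k_2,k_2)$, and that this interval is maximal
\cite[Thm.~1.6]{W4}. For $k\ge1$, a Hecke-equivariant Chow motive results.
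Cavicchi obtained the analogue for Hilbert--Siegel varieties of genus two
\cite{Ca}. \\

Both results concern rational coefficients. They say nothing about a given prime
$p$, and so do not reach the integral cohomology studied by Mokrane and Tilouine
\cite{MT}. The restriction is inherent in the method, which detects weights
through the $\ell$-adic realization by means of nilpotence and semi-simplicity
theorems for rational motives of Abelian type. \\

We show that the theorem of Wildeshaus holds with coefficients in $\BZ_{(p)}$,
with the same interval, for every prime $p\ge\max(7,k_1+k_2+3)$ and every
principal level prime to $p$. If $p$ divides the level, then the weights $0$ and
$1$ always occur. \\

Our method works in any genus $g$, where a new feature appears. For the weight
$(k_1,\ldots,k_g)$, the distance $k$ to the walls of the Weyl chamber is still
an upper bound for the gap. It is attained when the signed sums
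$\pm k_{a_1}\pm\ldots\pm k_{a_r}$, $r\ge3$, are far enough from zero. Some such
hypothesis is needed: for $g\ge4$, there are weights arbitrarily far from the
walls for which, given any large $p$, the gap closes completely at some level
prime to $p$. \\

The strategy is to compute the weight complex of $j_*\CV$ along each stratum.
Near a stratum, the motive $h^1$ of the universal Abelian scheme is glued from
three pieces by means of divisor classes, and these are faithfully seen by
integral cohomology. All other coefficients are direct factors of tensor powers
of $h^1$, and the Leibniz rule determines their weight complexes. Thus no cycle
of higher codimension has to be recognized from its realization. \\

Here is the plan. Section~\ref{S1} contains the main result,
Theorem~\ref{Main}, a bound valid for highest weights of any size
(Theorem~\ref{All}), and the consequences for the intersection motive. In
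Section~\ref{S2}, we prove an integral motivic form of Pink's formula \cite{P2}.
The passage through toroidal boundary charts follows \cite{P2} and \cite{W1}.
Section~\ref{S3} combines the formula with the integral version of Kostant's
theorem, due to Polo and Tilouine \cite{PT}, and glues the strata by successive
truncations, in the spirit of \cite{GHM}. Section~\ref{S4} shows that signed
sums with an even number of terms do obstruct the gap. We have not been able to
decide this for an odd number $r\ge3$ of terms. \\

{\bf Conventions}: We fix $g\ge1$ and a prime $p>2g+1$, and put
$\Lambda:=\BZ_{(p)}$. For a scheme $S$ of finite type over $\BQ$, let $DM(S)$ be
the stable $\infty$-category of modules over the motivic cohomology spectrum
with coefficients in $\Lambda$. Its homotopy category is that of cdh-motives; it
has the six operations, and duality on constructible objects \cite{CD}. We
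extend $DM$ to schemes locally of finite type by Zariski descent. For
$f:X\to S$, write $h(X/S):=f_*\one$. \\

Constructible motives carry the Chow weight structure \cite{BI}. The functors
$f^*,f_!$ preserve weights $\le0$, the functors $f_*,f^!$ preserve weights
$\ge0$, the structure is compatible with gluing, and duality reverses it. A
motive $X$ is \emph{without weights} $a,\ldots,b$ if there is an exact triangle
$X^-\to X\to X^+\to X^-[1]$ with $X^-$ of weights $<a$ and $X^+$ of weights
$>b$. The weight $w$ \emph{occurs} if $X$ is not without weight $w$. We use
three facts.
\begin{enumerate}
\item[(W1)] The triangle is unique and functorial \cite[Prop.~1.7]{W2}. Hence
the condition passes to direct factors. By orthogonality, it passes to
extensions, and $X^+$ of an extension is an extension of the objects $X^+$.
\item[(W2)] If $X$ avoids two intervals which overlap or are adjacent, then it
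avoids their union. Indeed, by orthogonality, $X^+$ for the lower interval is a
retract of $X^+$ for the upper one.
\item[(W3)] Fix $z\in S(\BC)$. A \emph{tower} on $X$ is a finite increasing
filtration with $\gr_wX$ pure of weight $w$. It has differentials
$d:\gr_wX\to\gr_{w-1}X[1]$. The homology $\WH_w(X)$ of the complex of Betti
cohomology groups $H^*((\gr_\bullet X)_z,\BF_p)$ is independent of the tower,
and is a homological functor of $X$ \cite[Thm.~2.1.2]{Bo}. If $\WH_w(X)\ne0$,
then $w$ occurs in $X$.
\end{enumerate}

\section{Statement of the main result}\label{S1}

Let $V_\BZ=\BZ^{2g}$ with its standard symplectic form, $V:=V_\BZ\otimes\Lambda$,
and $G=G_g:=GSp(V)$, with multiplier $\nu$. Put $G_0:=\mathbb{G}_m$.
Representations are graded by their \emph{weight}, which is $-1$ for $V$ and
$-2$ for $\nu$. Let $\Tilt(G)$ be the category of direct factors of finite sums
of modules $V^{\otimes N}\otimes\nu^c$. As $p>g$, these are the tilting modules.
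There are no higher extensions between them, and each is a sum of twists by
powers of $\nu$ of modules $T_\lambda$, where
\[
\lambda=(k_1\ge\ldots\ge k_g\ge0)
\]
\cite[II.B.4, II.E.19--22]{J1}. Here $T_\lambda$ has highest weight $\lambda$
and indecomposable reduction modulo $p$. We normalize it as a direct factor of
$(V^\vee)^{\otimes|\lambda|}$, where $|\lambda|:=\sum k_a$. Put
\[
l:=\lambda+\rho\;,\qquad l_a=k_a+g+1-a\;.
\]
We call $\lambda$ \emph{$p$-small} if $l_1+l_2\le p$ (read $l_2=0$ if $g=1$).
Then $T_\lambda$ is a lattice in the irreducible rational representation of
highest weight $\lambda$.

With rational coefficients, the next statement is due to K\"unnemann \cite{Ku}
and Ancona \cite{An}.

\begin{Prop}\label{mu}
Let $A$ be a principally polarized Abelian scheme of dimension $g$ over a smooth
connected $\BQ$-scheme $S$. There is a $\Lambda$-linear symmetric monoidal
functor $\mu=\mu_A$ from $\Tilt(G)$ to the homotopy category of $DM(S)$, with
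$\mu(\nu)=\Lambda(1)$, and an isomorphism of algebras
\[
\bigoplus_{b=0}^{2g}\mu(\wedge^bV^\vee)[-b]\;\cong\;h(A/S)\;,
\]
under which $[m]^*$ acts as $m^b$ on the $b$-th summand. The functor $\mu$ sends
modules of weight $u$ to motives which are pure of weight $u$.
\end{Prop}

\begin{proof}
Let $\wp$ be the class of the Poincar\'e bundle on $A\times_SA$, let $\theta$ be
half its restriction to the diagonal, and put $\BL:=\Lambda(-1)[-2]$. View $\wp$
as a morphism $\alpha:h(A)^\vee\otimes\BL\to h(A)$, and the pairing
$\int xy\,\theta^{g-1}/(g-1)!$ as a morphism $\beta$ in the opposite direction.
The divisor class $\alpha\beta\alpha$ is trivial on both axes, hence determined
by its cohomology class on one fibre. It therefore equals $\pm\alpha$, and we
adjust the sign of $\beta$ to get $+\alpha$. Let $H$ be the image of the
idempotent $\alpha\beta$. By symmetry, $\wp$ factors through
$\BL\to H\otimes H$. The induced morphism $H^\vee\otimes\BL\to H$ is split
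surjective and is its own transpose, so it is invertible. Thus $H[1]$ has
dimension $2g$, and a perfect alternating copairing
$\Lambda(-1)\to H[1]^{\otimes2}$. By bilinearity of $\wp$, we have $[m]^*=m$ on
$H$.

Over any ring, the symplectic invariants of tensor powers of $V$ are spanned by
products of pairings, and the relations between these are generated by the
Pfaffian in $2g+2$ vectors \cite[Thm.~6.6, 6.7]{DP}. Hence an object as above
defines a symmetric monoidal functor on $\Tilt(G)$ as soon as its Pfaffian
vanishes. As an endomorphism of the $(g+1)$-st tensor power, the Pfaffian is
$\pm(g+1)!$ times an idempotent \cite[Sect.~5]{LZ}. A constructible motive which
vanishes at all points of $S$ is zero, so we may check the vanishing over a
field. There $\theta^{g+1}=0$. For $I\subset\{1,\ldots,2g+2\}$, let
$\sigma_I:A^{2g+2}\to A$ add the coordinates in $I$. Then
$\sigma_I^*\theta=\sum_{a\in I}\theta_a+\sum_{a<b\in I}\wp_{ab}$, so that
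\[
0=\sum_I(-1)^{|I|}\sigma_I^*\theta^{g+1}
\]
is $(g+1)!$ times the Pfaffian. This defines $\mu$, with $\mu(V^\vee)=H[1]$.

Multiplication gives morphisms $\phi_b:\mu(\wedge^bV^\vee)[-b]\to h(A)$. The
composite of $\phi_{2g}$ with the trace is a unit of $\Lambda$, as one sees in
cohomology. The wedge pairing being perfect, each $\phi_b$ is split injective.
So is their sum, since the eigenvalues $m^b$ are distinct modulo $p$ for a
primitive root $m$. Surjectivity can again be checked over a field. There
$pr_{1,*}(\wp^{2g}/(2g)!)=(-1)^g[0]$ holds with coefficients in
$\BZ[1/(2g+1)!]$ \cite[Prop.~3.3]{H}. Pulling back by the difference map shows
that the identity of $h(A)$ is a linear combination of the correspondences
$\wp^b\circ\wp^{2g-b}$. Each of these factors through $\phi_b$.
\end{proof}

For $n\ge3$, let $M=M_{g,n}$ be the Siegel variety of principal level $n$. It is
geometrically connected over $\BQ(\zeta_n)$, and we regard it as a $\BQ$-scheme.
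Let $A$ be its universal Abelian scheme, $j:M\to M^*$ its Baily--Borel
compactification, and $i$ the immersion of the boundary.

\begin{Def}
Put $\CV_\lambda:=\mu_A(T_\lambda)[-|\lambda|]$, a Chow motive over $M$. Let
$\gap(\lambda,n)$ be the supremum of the integers $\kappa\ge0$ such that
$i^*j_*\CV_\lambda$ is without weights $-\kappa+1,\ldots,\kappa$.
\end{Def}

For $g=2$, the motive $\CV_\lambda\otimes\BQ$ is the one of \cite{W4}, up to a
twist. As $\CV_\lambda$ is self-dual up to a twist, $w$ occurs in
$i^*j_*\CV_\lambda$ if and only if $1-w$ does. So if the gap equals $\kappa$,
then by (W2) both $-\kappa$ and $\kappa+1$ occur.

For $\eps\in\{0,\pm1\}^g$, let $|\eps|$ be the number of non-zero entries, and
$\eps\cdot\lambda:=\sum\eps_ak_a$. Put $c_r:=r(r+1)/2-1$, and
\[
k:=\min(k_1-k_2,\ldots,k_{g-1}-k_g,k_g)\;,\qquad
k':=\min_{|\eps|\ge3}\bigl(|\eps\cdot\lambda|-c_{|\eps|}\bigr)\;.
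\]
In particular, $k'=\infty$ for $g\le2$.

\begin{Thm}\label{Main}
Let $\lambda$ be $p$-small. \\[0.1cm]
(a)~If $p\nmid n$, then $\min(k,k')\le\gap(\lambda,n)\le k$. In particular,
\[
\gap(\lambda,n)=k
\]
if $g\le2$, and more generally if $k'\ge k$. \\[0.1cm]
(b)~If $p\mid n$, then all the weights $-k_1,\ldots,k_1+1$ occur in
$i^*j_*\CV_\lambda$. In particular, $\gap(\lambda,n)=0$.
\end{Thm}

Thus, for threefolds and $p\ge\max(7,k_1+k_2+3)$, the weights $0$ and $1$ are
avoided if and only if $k_1>k_2>0$ and $p\nmid n$. Without smallness, we have
the following, where $\|x\|$ is the distance from $x$ to $p\BZ$.

\begin{Thm}\label{All}
If $p\nmid n$, then for every dominant $\lambda$,
\[
\gap(\lambda,n)\;\ge\;\min_{\eps\ne0}\|\eps\cdot l\|-\frac{g(g+1)}2\;.
\]
\end{Thm}

For fixed $g$, this bound is positive outside a proportion $O(1/p)$ of all
dominant weights. Both theorems are proved in Section~\ref{S3}.

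If the gap is positive, then by \cite[Thm.~2.2]{W3}, whose proof uses only the
axioms of glued weight structures, $\CV_\lambda$ has a unique extension to a
Chow motive $j_{!*}\CV_\lambda$ such that $i^*j_{!*}\CV_\lambda$ has weights
$\le-1$ and $i^!j_{!*}\CV_\lambda$ has weights $\ge1$. Let $a$ be the structure
morphism of $M^*$, and put $\CI_\lambda:=a_*j_{!*}\CV_\lambda$.

\begin{Cor}
Assume $\kappa:=\gap(\lambda,n)\ge1$. The Chow motive $\CI_\lambda$ over $\BQ$,
with coefficients in $\BZ_{(p)}$, has the following properties. \\[0.1cm]
(a)~The cone of $\CI_\lambda\to a_*j_*\CV_\lambda$ has weights $>\kappa$. There
is a canonical ring homomorphism
$\End(a_*j_*\CV_\lambda)\to\End(\CI_\lambda)$. In particular, the Hecke
correspondences of degree prime to $p$ act on $\CI_\lambda$. \\[0.1cm]
(b)~It is a direct factor of the motive of any smooth compactification of the
fibre power $A^{|\lambda|}$. \\[0.1cm]
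(c)~$\CI_\lambda^\vee\cong\CI_\lambda(s)[2s]$, where $s=|\lambda|+\dim M$.
\end{Cor}

\begin{proof}
The functor $a_*$ is weight exact, so the first two claims of (a) follow from
(W1). A Hecke correspondence of degree prime to $p$ consists of two finite
\'etale maps to $M$ and a prime-to-$p$ isogeny between the two pull-backs of
$A$. The isogeny identifies the motives $H$ and scales $\wp$ by a unit. Hence
the correspondence acts on $a_*j_*\CV_\lambda$. In (b), the morphism
$a_*j_!\CV_\lambda\to a_*j_*\CV_\lambda$ factors through the motive of the
compactification; apply \cite[Cor.~2.5]{W2}. Part~(c) follows from the
uniqueness of $j_{!*}\CV_\lambda$.
\end{proof}

\begin{Rem}
The lower bounds descend to any neat level containing the principal level $n$
with index prime to $p$, by transfer and (W1). They also persist after tensoring
with $\BQ$, and for that purpose $p$ can be taken arbitrarily large.
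\end{Rem}

\section{Degeneration along a stratum}\label{S2}

Fix a connected boundary stratum $Z$ of corank $r\ge1$, with immersion $i_Z$,
and a point $z\in Z(\BC)$. The stratum belongs to a primitive isotropic
sub-lattice $V'\subset V_\BZ$ of rank $r$. The stabilizer of $V'$ has a Levi
sub-group $GL_r\times G'$, where $GL_r\subset Sp(V)$, and where $G'=G_{g-r}$
acts by $\nu$ on $V'$ and trivially on $Y:=V_\BZ/V'^\perp$. Let $W$ be its
unipotent radical, and $\Fn$ the Lie algebra of $W$ over $\Lambda$. The weight
gradings for $G'$ are
\[
\Fn=\Fn_{-1}\oplus\Fn_{-2}\;,\qquad V^\vee=U_0\oplus U_1\oplus U_2\;.
\]
Here $U_0=Y^\vee\otimes\Lambda$ and $U_2=Y\otimes\nu^{-1}$, while $U_1$ is the
dual of the standard representation of $G'$.

Let $\Gamma\subset SL_r(\BZ)$ be the principal congruence sub-group of level
$n$. Let $\CR$ be the well-rounded retract, a contractible simplicial complex of
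dimension $r(r-1)/2$ on which $GL_r(\BZ)$ acts properly and cocompactly
\cite{As}. Write $\ChE$ for the Chevalley--Eilenberg cochain complex. For
$T\in\Tilt(G)$, put
\[
K(T):=\Hom_\Gamma\bigl(C_\bullet(\CR),\ChE(n\Fn,T)\bigr)\;.
\]
As $p>2g$, this is a bounded complex in $\Tilt(G')$.

For Section~\ref{4}, we carry along a sub-group
$\mathsf H\subset Sp_{2g}(\BZ/n)$ of order prime to $p$, assumed trivial if
$p\mid n$. Since $|\mathsf H|$ is invertible, $\mu_A$ lifts to
$\mathsf H$-equivariant motives. Let $\Delta$ be the pre-image of $\mathsf H$ in
$GL_r(\BZ)\ltimes W(\BZ/n)$. The group $\Delta/\Gamma\subset\mathsf H$ fixes $Z$
pointwise. We let it act on $K(T)$ through the projection of $\Delta$ to
$GL_r(\BZ)$.

The stratum $Z$ is isomorphic to $M_{g-r,n}$. Let $B$ be its universal Abelian
scheme. On $\Tilt(G')$, the letter $\mu$ means $\mu_B$. For a bounded complex
$K$ in $\Tilt(G')$, let $K^q_u$ be the part of weight $u$ of $K^q$, and put
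\[
\mu(K)_w:=\bigoplus_q\mu(K^q_{w+q})[-q]\;.
\]
This motive is pure of weight $w$, and $K$ provides differentials
$\mu(K)_w\to\mu(K)_{w-1}[1]$. We say that a motive over $Z$ is \emph{modelled
on} $K$ if it has a tower with $(\gr,d)\cong\mu(K)$.

\begin{Thm}\label{Formula}
For every $T\in\Tilt(G)$, the motive $i_Z^*j_*\mu_A(T)$ is modelled on $K(T)$,
equivariantly under $\Delta/\Gamma$.
\end{Thm}

We need the following description of the boundary; see
\cite[IV.6, V.2, VI.1]{FC} and \cite[Chap.~6, 7, 9 and Thm.~12.4]{P1}.
\begin{enumerate}
\item[(G1)] Let $\xi:\Xi\to Z$ be the moduli space of principally polarized
$1$-motives $[Y\to\CG]$ with Abelian part $B$ and level $n$ structure. It is a
torsor under a split torus, with character group $\Theta$ say, over an Abelian
scheme $C\cong B^r$. The associated line bundles are symmetric and rigidified.
This gives a section $o$ of $\xi$. Along $o$, the extension $\CG$ is split and
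$Y\to\CG$ is zero. The fundamental group of $\Xi_z$ is
$\pi:=\ker(W(\BZ)\to W(\BZ/n))$, and the homology of the $1$-motive is the
$\pi$-module $V_\BZ$. The group $GL_r(\BZ)$ acts on these data through $Y$. The
group $W(\BZ/n)$ changes the level structure, and acts on $C$ by $n$-torsion
translations.
\item[(G2)] For $N\ge0$, the fibre power $\Xi_N:=\CG^N$ over $\Xi$ is a torus
torsor over $C_N:=C\times_ZB^N$. A smooth projective toroidal compactification
$\bar A_N$ of $A^N$ maps to $M^*$, and determines a fan $\Sigma_N$ for this
torus. Certain of its cones, called \emph{inner}, have relative interiors
forming a locally finite decomposition of an open convex cone. The completion of
$\bar A_N$ along the pre-image of $Z$ is the quotient by $Y^N\rtimes\Gamma$ of
the completion of the torus embedding $\Xi_N(\Sigma_N)$ along its inner strata,
compatibly with the stratifications.
\item[(G3)] The fans can be chosen invariant under $Y^N\rtimes GL_r(\BZ)$, and
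so fine that distinct faces of a cone are inequivalent. After refining the
source, the maps $A^N\to A^{N'}$ given by finitely many integer matrices extend
to the compactifications. The isomorphisms in (G2) are compatible with these
maps, and with $\Delta$.
\end{enumerate}

For $\sigma\in\Sigma_N$, let $\Omega_\sigma\subset\bar A_N$ be the open union of
the strata belonging to faces of $\sigma$. Glue $\Omega_\sigma$ and
$\Omega_\tau$ along $\Omega_{\sigma\cap\tau}$. The result is a non-separated
scheme $\tilde A_N$ with an open immersion $\tilde\jmath:A^N\to\tilde A_N$ and
an action of $Y^N\rtimes\Delta$. Let $D_N\subset\tilde A_N$ be the closed union
of the inner strata. It is a Zariski torsor under $Y^N\rtimes\Gamma$ over the
reduced pre-image of $Z$. By (G2), $\tilde A_N$ and $\Xi_N(\Sigma_N)$ have the
same completion along $D_N$. Define lax symmetric monoidal functors
\[
\Psi_N:DM(A^N)\longrightarrow DM(Z)\;,\quad
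X\longmapsto(D_N\to Z)_*\bigl(\tilde\jmath_*X|_{D_N}\bigr)\;,
\]
and put $\Psi:=\Psi_0$. Proper base change and Zariski descent give
\begin{equation}\label{descent}
i_Z^*j_*X=\Psi(X)^{h\Gamma}\;,\qquad
\Psi\bigl(h(A^N/M)\bigr)=\Psi_N(\one)^{hY^N}\;.
\end{equation}

\begin{Lem}\label{Tube}
There is a $Y^N\rtimes\Delta$-equivariant isomorphism of commutative algebras
$h(\Xi_N/Z)\to\Psi_N(\one)$, compatible with the maps in (G3).
\end{Lem}

\begin{proof}
A character of the torus defines a divisor on $\tilde A_N$, whose multiplicities
are its values on the rays of $\Sigma_N$. The line bundles of these divisors
form a torus torsor $P$ over $\tilde A_N$, with a section over $A^N$. The same
construction on $\Xi_N(\Sigma_N)$ gives the pull-back of $\Xi_N\to C_N$, with
its tautological section. By comparing completions,
$P|_{D_N}=D_N\times_{C_N}\Xi_N$. The section gives a morphism
$h(P/\tilde A_N)\to\tilde\jmath_*\one$, whence morphisms of algebras
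\[
h(\Xi_N/Z)\longrightarrow h(P|_{D_N}/Z)\longrightarrow\Psi_N(\one)\;.
\]
They come from diagrams of schemes which are equivariant, and natural in the
maps of (G3).

By descent, $\Psi_N(\one)$ is the limit, over the ordered set of inner cones
$\sigma$, of the direct images from $D_\sigma:=D_N\cap\Omega_\sigma$. The nerve
of this set has the homotopy type of the open convex cone, and so is
contractible. It thus suffices to prove that the composite is an isomorphism
with $D_\sigma$ in place of $D_N$.

Let $O$ be the stratum of $\sigma$. By purity, $\tilde\jmath_*\one|_{D_\sigma}$
is a successive extension of shifted twists of constant motives on intersections
of $D_\sigma$ with boundary divisors. Locally over $C_N$, each intersection is
the product of $O$ and a union of coordinate sub-spaces of an affine space. By
homotopy invariance, we may replace $D_\sigma$ by $O$.

Let $P'\subset P|_{\Omega_\sigma}$ be the product of the punctured line bundles
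of the boundary divisors of $\Omega_\sigma$. The section of $P$ lies in $P'$.
The canonical sections of these line bundles vanish transversally, so by purity
$h(P'/\Omega_\sigma)\to\tilde\jmath_*\one$ is an isomorphism along $O$. Our
composite thereby becomes the pull-back along $P'|_O\to\Xi_N$. This map is the
identity in toric coordinates.
\end{proof}

Put $R:=h(\Xi/Z)=\Psi(\one)$. Then $\Psi$ takes values in $R$-modules.

\begin{Lem}\label{Cells}
(a)~The functor $\Psi\mu_A$ from $\Tilt(G)$ to $R$-modules is symmetric
monoidal. \\[0.1cm]
(b)~We have $\Psi\mu_A(V^\vee)=\xi_*\CH$, where $\CH\in DM(\Xi)$ has a
$\Delta$-equivariant increasing filtration with graded pieces $\xi^*\mu(U_0)$,
$\xi^*\mu(U_1)$, $\xi^*\mu(U_2)$. The filtration splits along $o$. The Betti
realization of $\CH$ on $\Xi_z$ is the filtered $\pi$-module $V^\vee$.
\end{Lem}

\begin{proof}
Over a smooth base, $\Hom(\Lambda(-c),\Lambda(-c')[q])=0$ for $c<c'$ and all
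$q$. Tate motives therefore have a functorial, symmetric monoidal increasing
filtration by the twist. For a torsor under a split torus with character group
$L$, the graded pieces of this \emph{Tate filtration} are
$\wedge^cL\otimes\Lambda(-c)[-c]$.

Put $\CE:=h(\CG/\Xi)^{hY}$, a finite limit. By (\ref{descent}), Lemma~\ref{Tube}
and the K\"unneth formula, $\Psi(h(A^N))=\xi_*(\CE^{\otimes N})$. This is
compatible with products, with the projections $A^N\to A$, and with $[m]^*$.

Filter $\CE$ first by the Tate filtration for $\CG\to B\times_Z\Xi$, then by the
skeleta of the torus $BY$, and finally by the degree in $h(B)$. By bilinearity
of $\wp$, translations respect the last filtration and act trivially on its
graded pieces. So $[m]^*$ respects the resulting filtration of $\CE$, and acts
as $m^{a+b+c}$ on the graded piece
\[
\xi^*\mu(\wedge^aU_0\otimes\wedge^bU_1\otimes\wedge^cU_2)[-a-b-c]\;.
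\]
By the projection formula, $\xi_*$ is symmetric monoidal, as a functor to
$R$-modules, on extensions of motives pulled back from $Z$. Hence
$\Psi(h(A))^{\otimes_RN}\to\Psi(h(A^N))$ is an isomorphism, and (a) follows by
passing to direct factors.

Let $m$ be a primitive root modulo $p$, and $Q:=\prod([m]^*-m^b)$, the product
being over $0\le b\le2g$, $b\ne1$. Inverting $Q$ by a mapping telescope is an
exact operation which commutes with $\xi_*$. By Proposition~\ref{mu}, it turns
$\Psi(h(A))$ into $\Psi\mu_A(V^\vee)[-1]$. Put $\CH:=\CE[Q^{-1}][1]$. Only the
three pieces with $a+b+c=1$ survive. The equivariant morphisms
\[
\one^{hY}\longrightarrow h(B\times_Z\Xi/\Xi)^{hY}\longrightarrow\CE
\]
therefore induce the required filtration, and they split along $o$. Finally, the
realization of $\CE$ at a point $x$ is the cohomology of the homotopy quotient
of $\CG_x(\BC)$ by $Y$. This is a classifying space for the homology of the
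$1$-motive, and inverting $Q$ selects its $H^1$.
\end{proof}

Call an object of $\Tilt(G')$ \emph{effective} if it is a direct factor of a sum
of modules $U_1^{\otimes N}\otimes\nu^{-c}$ with $N,c\ge0$. Call it \emph{basic}
if it is a sum of copies of one of $\Lambda$, $U_1$, $\nu^{-1}$.

\begin{Lem}\label{Small}
Let $T'$ be basic of weight $u'$, and $T''$ effective of weight $u''$. If
$u''>u'$, then $\Hom(\mu T',\mu T''[q])=0$ for all $q\in\BZ$. If $u''=u'$, then
$\Hom(\mu T',\mu T'')=\Hom_{G'}(T',T'')$.
\end{Lem}

\begin{proof}
By twisting and duality, we may assume $T'=\nu^{-1}$ and
$T''=U_1^{\otimes N}\otimes\nu^{-c}$. The group in question is then a direct
factor of the motivic cohomology group $H^{q+N}(B^N,\Lambda(1-c))$. Its elements
vanish when any one coordinate is set to zero. For $c\ge2$, the cohomology is
zero. For $c=1$, it consists of the constants, which contribute only if $N=0$.
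For $c=0$, it consists of units and line bundles, which do not contribute for
$N\ge3$ by the theorem of the cube. For $c=0$, $N=2$ and $q=0$, we get
$\Hom_Z(B,B^\vee)\otimes\Lambda$. As $B$ is universal, this group is generated
by $\wp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Formula}]
We work with filtered objects of $DM(Z)$. Recall that $\gr$ is symmetric
monoidal, and that $d$ obeys the Leibniz rule (cmp.~\cite{Ao}).

\emph{Step 1: the algebra $R$.} The Tate filtration of $h(\Xi/C)$ makes $R$ a
$\Delta$-equivariant filtered commutative algebra, with
\[
\gr_wR=\wedge^w\Theta\otimes h(C/Z)(-w)[-w]\;.
\]
Put $\Fl_{-1}:=H_1(C_z,\Lambda)$ and $\Fl_{-2}:=\Theta^\vee\otimes\nu$. These
are the graded pieces of $\pi$, tensored with $\Lambda$, and they are
$G'$-modules. The differential $d$ is the $h(C)$-linear derivation sending a
character to the Chern class of its line bundle. On this class, $[m]^*$ acts as
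$m^2$. By Proposition~\ref{mu} and Lemma~\ref{Small}, $d$ thus comes from a
$G'$-morphism $\Fl_{-2}^\vee\to\wedge^2\Fl_{-1}^\vee$. This makes
$\Fl:=\Fl_{-1}\oplus\Fl_{-2}$ a Lie algebra, and
$(\gr R,d)=\mu(\ChE(\Fl,\Lambda))$.

\emph{Step 2: lifting to filtered modules.} For $T'$ of weight $u$, let
$R\langle T'\rangle$ be the free filtered $R$-module on $\mu(T')$ placed in
filtration degree $u$. Let $X$ be a successive extension of modules
$R\langle T''\rangle$ with $T''$ effective. Then $\gr_wX$ is built from shifts
of motives of effective modules of weights $\ge w$. If $T'$ is basic, then by
Lemma~\ref{Small}, the morphism $X_u\to X_\infty$ induces an equivalence on
mapping spectra from $\mu(T')$. Consequently,
\begin{itemize}
\item[$(*)$] forgetting the filtration is an equivalence on mapping spectra from
$X'$ to $X$, whenever $X'$ is a successive extension of modules
$R\langle T'\rangle$ with $T'$ basic.
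\end{itemize}
Taking homotopy fixed points, the same holds $\Delta$-equivariantly.

By $(*)$ and Lemma~\ref{Cells}~(b), the module $\xi_*\CH$ lifts uniquely to an
equivariant filtered module $\bH$ which is a successive extension of the
$R\langle U_a\rangle$. The copairing lifts to an alternating morphism
$\omega:R\langle\nu^{-1}\rangle\to\bH\otimes_R\bH$. It is perfect, because $(*)$
applies in both directions between $\bH$ and
$\bH^\vee\otimes_RR\langle\nu^{-1}\rangle$. Also by $(*)$, the dimension of
$\bH$ is $2g$.

\emph{Step 3: the complex of $\bH$.} By orthogonality of weights, the generators
$\mu(U_a)$ lift to $\gr_a\bH$. By Lemma~\ref{Small}, they do so uniquely. Thus
$\gr\bH=\gr R\otimes\mu(V^\vee)$, and $d$ is determined by its components
\[
\mu(U_a)\longrightarrow
\mu\bigl((\wedge^q\Fl^\vee\otimes V^\vee)_{a-1+q}\bigr)[1-q]\;,\qquad q\ge0\;.
\]
Those with $q\ge2$ vanish by Lemma~\ref{Small}. Base change along $o^*:R\to\one$
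identifies those with $q=0$ with the connecting morphisms of $o^*\CH$, which are
zero. Those with $q=1$ come from a $G'$-morphism
$V^\vee\to\Fl^\vee\otimes V^\vee$. Since $d^2=0$, this is an action of $\Fl$,
and
\[
(\gr\bH,d)=\mu\bigl(\ChE(\Fl,V^\vee)\bigr)\;.
\]

We identify the action by Betti realization. The component
$U_a\to\Fl_{-1}^\vee\otimes U_{a-1}$ is the class of the extension of the local
system $U_a$ by $U_{a-1}$ on $\Xi_z$. On the torus lying over $0\in C_z$, these
classes vanish, and the component $U_2\to\Fl_{-2}^\vee\otimes U_0$ is the class
of the extension of $U_2$ by $U_0$. Up to sign, each of these classes sends
$\gamma\in\pi$ to the corresponding component of $\gamma-1$. After changing the
generators $U_a$ by signs if necessary, the action therefore identifies $\Fl$
with $n\Fn$, acting on $V^\vee$ in the standard way.

By Lemma~\ref{Small}, $\gr\omega$ comes from a perfect $G'$-equivariant
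copairing on $V^\vee$. It commutes with $d$, so it is $\Fn$-invariant. It thus
differs from the standard copairing by an automorphism of $V^\vee$ commuting
with $G'$ and $\Fn$. Such an automorphism is a scalar. Indeed, if $r<g$, it is a
scalar on $U_1$, and $\Fn_{-1}$ forces the same scalar on $U_0$ and $U_2$. If
$r=g$, its two blocks satisfy $\phi_0x=x\phi_2$ for all symmetric matrices $x$,
with the same conclusion. Rescaling $\nu^{-1}$, we may assume the copairing to
be standard.

The action of $\Delta$ on $\gr\bH$ is determined by its action on $h(C)$, on
$\Theta$ and on the $U_a$. If $p\nmid n$, then $n$-torsion translations act
trivially on $h(C)$, because $[n]^*$ is invertible. So by (G1), $\Delta$ acts
through $GL_r(\BZ)$, in the standard way.

\emph{Step 4: tensor constructions.} The Leibniz rule gives
\[
\bigl(\gr(\bH^{\otimes_RN}),d\bigr)
=\mu\bigl(\ChE(n\Fn,(V^\vee)^{\otimes N})\bigr)\;,
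\]
and permutations, pairings and copairings act through $(V^\vee)^{\otimes N}$. In
particular, the image of the Pfaffian idempotent has zero graded pieces, and so
is zero. As in the proof of Proposition~\ref{mu}, the pair $(\bH,\omega)$
defines a functor $T\mapsto\bH_T$. The complex of $\bH_T$ is
$\mu(\ChE(n\Fn,T))$. By Lemma~\ref{Cells}~(a), its underlying object is
$\Psi\mu_A(T)$.

Finally, use (\ref{descent}). The skeleta of $\CR$ give a second finite
filtration on $\bH_T^{h\Gamma}$. The bigraded pieces are
$\Hom_\Gamma(C_q(\CR),\gr_w\bH_T)[-q]$, which are pure of weight $w-q$. The
total filtration is therefore a tower. It is $\Delta/\Gamma$-equivariant, and
its complex is the total complex $\mu(K(T))$.
\end{proof}

\section{Proof of the main result}\label{S3}

\begin{proof}[Proof of Theorem~\ref{Main}~(b)]
Take $r=1$. Then $Z$ is open in the boundary, and $\Gamma$ is trivial. As
$p\mid n$, the differentials of $\ChE(n\Fn,T_\lambda)$ vanish modulo $p$. By
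Theorem~\ref{Formula} and (W3), every non-zero term contributes a weight. The
string through $\lambda$ in the direction of the highest root gives the weights
$-k_1,-k_1+2,\ldots,k_1$ in degree $0$. Its product with $\Fn_{-2}^\vee$, in
degree $1$, gives these weights plus one.
\end{proof}

From now on, $p\nmid n$, so that $n\Fn=\Fn$.

\begin{Lem}\label{Homotopy}
A motive modelled on $K$ is modelled on every bounded complex $K'$ in
$\Tilt(G')$ which is isomorphic to $K$ in the derived category of $G'$-modules.
\end{Lem}

\begin{proof}
Since there are no higher extensions, $K$ and $K'$ are homotopy equivalent. They
thus become isomorphic after adding shifts of complexes $T'\xrightarrow{=}T'$.
Such a summand can be added to a tower, since the zero motive is modelled on it.
It can also be removed: if it sits in weights $w$ and $w-1$, then it cancels in
$X_w/X_{w-2}$, which is the fibre of $d$, and we choose a new $X_{w-1}$
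accordingly.
\end{proof}

Let $|\eps|=r$. Let $\lambda^\eps$ be the weight of genus $g-r$ whose shift by
$\rho$ has the entries $l_a$ with $\eps_a=0$. Let $E_\eps$ be the Weyl module
for $SL_r$ whose highest weight, shifted by $\rho$, has the entries $\eps_al_a$
with $\eps_a\ne0$, arranged decreasingly. Put
\[
s(\eps):=\#\{(a,b):a\le b,\ \eps_a=-1,\ \eps_b\ne0\}\;,\qquad
w(\eps):=s(\eps)-\eps\cdot\lambda\;.
\]
We write $\CV_{\lambda'}\{w\}$ for any motive of the form
$\CV_{\lambda'}(c)[2c+w]$ on a connected stratum. It is pure of weight $w$.

\begin{Prop}\label{Kostant}
Let $\lambda$ be $p$-small. Then $i_Z^*j_*\CV_\lambda$ is a successive extension
of the motives $\CV_{\lambda^\eps}\{w(\eps)-q\}$, for $|\eps|=r$ and
$0\le q\le r(r-1)/2$, taken with multiplicities $\dim H^q(\Gamma,E_\eps/p)$.
Moreover,
\[
\WH_w(i_Z^*j_*\CV_\lambda)\cong
\bigoplus_{|\eps|=r}H^{w(\eps)-w}(\Gamma,E_\eps/p)\otimes T_{\lambda^\eps}\;,
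\]
equivariantly under $\Delta\cap SL_r(\BZ)$.
\end{Prop}

\begin{proof}
For $p$-small $\lambda$, Kostant's theorem holds over $\Lambda$ \cite{PT}. Thus
$H^*(\Fn,T_\lambda)$ is the sum of the Weyl modules for the Levi sub-group with
highest weights $\sigma(l)-\rho$, placed in degree the length of $\sigma$, where
$\sigma$ runs over the Kostant representatives. These representatives correspond
to the $\eps$ with $|\eps|=r$. The modules are $E_\eps\otimes T_{\lambda^\eps}$,
up to twist. They are again $p$-small, so there are no higher extensions between
them, and $\ChE(\Fn,T_\lambda)$ is isomorphic to its cohomology in the derived
category of the Levi sub-group.

The length $q(\eps)$ of $\sigma$ is the number of roots of $\Fn$ which are
negative on $\sigma(l)$. Counting them gives
\[
q(\eps)=r(g-r)+s(\eps)-\sum_a\eps_a\cdot\#\{b>a:\eps_b=0\}\;.
\]
The $G'$-weight of the module is $|\lambda|+d_r-\eps\cdot l$, where
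$d_r:=r(g-r)+r(r+1)/2$ is the codimension of $Z$. Substituting
$l_a=k_a+g+1-a$, we find
\begin{equation}\label{weight}
d_r-\eps\cdot l-q(\eps)=w(\eps)\;.
\end{equation}
Theorem~\ref{Formula} now gives the formula for $\WH_w$. For the first claim,
replace $\Hom_\Gamma(C_\bullet(\CR),E_\eps)$ by a homotopy equivalent complex of
free $\Lambda$-modules whose differentials vanish modulo $p$, and apply
Lemma~\ref{Homotopy}.
\end{proof}

We turn to gluing. Let $i_r:Z_r\to M^*$ be the union of the strata of corank
$r$, and $M_{\le r}:=M\cup Z_1\cup\ldots\cup Z_r$. Let
$j_r:M_{\le r-1}\to M_{\le r}$ be the inclusion. Starting with
$\CN_0:=\CV_\lambda$, put
\[
X_r:=i_r^*j_{r,*}\CN_{r-1}\;.
\]
If $X_r$ is without weights $0$ and $1$, let $\CN_r$ be the fibre of
$j_{r,*}\CN_{r-1}\to i_{r,*}X_r^+$, and continue.

\begin{Lem}\label{Glue}
(a)~For $\kappa\ge1$, we have $\gap(\lambda,n)\ge\kappa$ if and only if all
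$X_r$ are defined and are without weights $-\kappa+1,\ldots,\kappa$. \\[0.1cm]
(b)~If $X_r$ is defined, then it is a successive extension of
$i_r^*j_*\CV_\lambda$ and the $i_r^*i_{t,*}X_t^+[-1]$, $0<t<r$. The weight $w$
occurs in $X_r$ if and only if $1-w$ does.
\end{Lem}

\begin{proof}
We have $i_r^*\CN_r=X_r^-$ and $i_r^!\CN_r=X_r^+[-1]$. By gluing, $\CN_r$ is the
intermediate extension of $\CV_\lambda$ to $M_{\le r}$ in the sense of
\cite[Thm.~2.2]{W3}. Under the condition on the $X_r$ in (a), the triangle
$i^*\CN_g\to i^*j_*\CV_\lambda\to i^!\CN_g[1]$ shows that the gap is at least
$\kappa$. Conversely, if it is, then by uniqueness and induction,
$j_{!*}\CV_\lambda$ restricts to $\CN_{r-1}$. The triangle
$i_r^*j_{!*}\CV_\lambda\to X_r\to i_r^!j_{!*}\CV_\lambda[1]$ then gives the
condition on $X_r$.

The first claim of (b) follows by induction from the definition. By uniqueness,
$\CN_{r-1}$ is self-dual up to a twist $(c)[2c]$. So the dual of $X_r$ is such a
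twist of $X_r[-1]$, which gives the second claim.
\end{proof}

The immersion of $Z_t$ extends to a finite morphism from its Baily--Borel
compactification $Z_t^*$ to $M^*$. This morphism maps each stratum
isomorphically onto a stratum, and respects the universal Abelian schemes
\cite[V.2]{FC}. By proper base change, $i_r^*i_{t,*}\CV_{\lambda'}$ is therefore
a finite sum of motives to which Theorem~\ref{Formula} applies, in genus $g-t$
and corank $r-t$.

\begin{Lem}\label{Pieces}
Let $\lambda$ be $p$-small, and suppose $X_r$ is defined. Call
$\CV_{\lambda^\eps}\{w(\eps)-c\}$ a \emph{piece} on $Z_r$ if $|\eps|=r$ and
$0\le c\le c_r$. If the $X_t^+$, $t<r$, are successive extensions of pieces,
then so is $X_r$.
\end{Lem}

\begin{proof}
We use Lemma~\ref{Glue}~(b). For $i_r^*j_*\CV_\lambda$, apply
Proposition~\ref{Kostant}. Next, take a piece on $Z_t$ indexed by $\eps'$. The
weight $\lambda^{\eps'}$ is $p$-small. Proposition~\ref{Kostant} for this weight
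produces terms indexed by sign vectors $\eps''$ with $|\eps''|=r-t$, whose
support is disjoint from that of $\eps'$. Put $\eps:=\eps'+\eps''$, and let
$w''$ be the function $w$ for $\lambda^{\eps'}$.

In (\ref{weight}), the first two terms are additive. The roots of the two
successive unipotent radicals are those of $\Fn$, together with $t(r-t)$ roots
of $GL_r$. Hence
\[
w(\eps')+w''(\eps'')=w(\eps)-\iota\;,\qquad0\le\iota\le t(r-t)\;,
\]
where $\iota$ counts the pairs $(a,b)$ with $\eps'_a\ne0$, $\eps''_b\ne0$ and
$\eps_al_a<\eps_bl_b$. Including the shift by $[-1]$, the total drop from
$w(\eps)$ is non-negative, and is at most
\[
c_t+t(r-t)+\tfrac12(r-t)(r-t-1)+1=c_r-(r-t)+1\le c_r\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}~(a)]
By Proposition~\ref{Kostant}, $X_1$ is built from pieces of weights $-k_a$ and
$k_a+1$, $1\le a\le g$, and all these weights occur. So the gap is at most
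$k_g$. This settles the cases $g=1$ and $k_g=0$, which we now exclude. Then
$X_2$ is defined, and there is an exact triangle
\begin{equation}\label{triangle}
X_2\longrightarrow i_2^*j_*\CV_\lambda\longrightarrow i_2^*i_{1,*}X_1^+
\longrightarrow X_2[1]\;.
\end{equation}
Let $\eps$ have support $\{a<b\}$, and put $x:=k_a-k_b$, $y:=k_a+k_b$. The last
row of the following table lists the weights of the terms indexed by $\eps$, as
given by the proof of Lemma~\ref{Pieces}.
\[
\begin{array}{c|cccc}
(\eps_a,\eps_b)&(+,+)&(+,-)&(-,+)&(-,-)\\ \hline
w(\eps)-1&-y-1&-x&x+1&y+2\\
i_2^*i_{1,*}X_1^+&\text{none}&-x&x+1&y+2,\ y+3
\end{array}
\]
Put $\delta:=\min_a(k_a-k_{a+1})$, so that $k=\min(\delta,k_g)$.

\emph{Upper bound.} We adapt the rank count of \cite[Prop.~2.9]{W4}. Let $Z$
have corank two, and let $N_\infty$ be the number of cusps of $\Gamma$. The
strata of $Z_1^*$ above $Z$ correspond to the $\Gamma$-orbits of lines in $V'$,
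so there are $N_\infty$ of them. By the table, the terms of weight $-\delta$ in
$i_Z^*i_{1,*}X_1^+$ belong to the $\eps$ of type $(+,-)$ with $x=\delta$. Each
appears $N_\infty$ times. For such $\eps$, the rank of $E_\eps$ is
$l_a+l_b\ge3$. The Euler characteristic of $\Gamma$ is $-nN_\infty/6$, whence
\[
\dim H^1(\Gamma,E_\eps/p)\ge3nN_\infty/6>N_\infty\;.
\]
By Proposition~\ref{Kostant}, the middle morphism of (\ref{triangle}) is not
injective on $\WH_{-\delta}$. So $-\delta$ occurs in $X_2$. By
Lemma~\ref{Glue}~(a), the gap is at most $\delta$.

\emph{Lower bound.} We may assume that $\kappa:=\min(k,k')\ge1$. The motive
$X_1$ avoids $-\kappa+1,\ldots,\kappa$.

For $|\eps|=2$, we have $E_\eps=\Sym^m$ with $m=l_a\pm l_b-1$, so that
$1\le m\le p-1$. Thus $E_\eps/p$ is a non-trivial irreducible representation of
$SL_2(\BF_p)$. The group $\Gamma$ surjects onto $SL_2(\BF_p)$, so only
$H^1(\Gamma,E_\eps/p)$ contributes to $i_2^*j_*\CV_\lambda$. By the table and
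(\ref{triangle}), $X_2$ is built from pieces of weights $\le-\delta$ or
$\ge\delta$. So it avoids $-\delta+1,\ldots,\delta-1$, and in particular
$1-\delta$. By Lemma~\ref{Glue}~(b), it also avoids $\delta$, and by (W2) the
whole interval $-\delta+1,\ldots,\delta$. By (W1), applied to the weight $0$,
the motive $X_2^+$ is a successive extension of pieces.

For $r\ge3$, Lemma~\ref{Pieces} and (W1) show inductively that it suffices to
bound the weights of pieces. We have $0\le s(\eps)\le c_r+1$. The lower extreme
is attained only if all signs are positive, and the upper one only if all are
negative. If $\eps\cdot\lambda\ge\kappa+c_r$, then $s(\eps)\le c_r$, and the
pieces indexed by $\eps$ have weights $\le-\kappa$. Otherwise
$\eps\cdot\lambda\le-\kappa-c_r$ and $s(\eps)\ge1$, and they have weights
$\ge\kappa+1$. Lemma~\ref{Glue}~(a) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{All}]
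We replace Kostant's theorem by the argument of Casselman and Osborne \cite{CO}.
Let $\mathfrak g:=\mathfrak{sp}_{2g}$ over $\bar\BF_p$. The Harish-Chandra map
identifies $U(\mathfrak g)^G$ with the invariants of the shifted action of the
Weyl group \cite[Sect.~9]{J2}. This algebra acts on the indecomposable module
$T_\lambda\otimes\bar\BF_p$ with a single generalized character, the orbit of
$l$ modulo $p$. On the $\Fn$-invariants of any $\mathfrak g$-module, it acts
through its Harish-Chandra projection to the Levi algebra. By taking injective
resolutions, the same holds on $\Fn$-cohomology. So each composition factor of
$H^*(\Fn,T_\lambda/p)$ has highest weight congruent to some $\sigma(l)-\rho$
modulo $p$.

There are no non-zero morphisms between indecomposable objects of $\Tilt(G')$
whose weights differ, or whose central characters modulo $p$ differ. The complex
$K(T_\lambda)$ decomposes accordingly. A summand which is acyclic modulo $p$ is
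acyclic, and may be dropped by Lemma~\ref{Homotopy}. The complex lives in
degrees between $0$ and $\dim\Fn+r(r-1)/2=2d_r-r$. It follows that
$i_Z^*j_*\CV_\lambda$ is a successive extension of motives $\CV_{\lambda'}\{w\}$
with the following property, for some $\eps$ with $|\eps|=r$:
\begin{itemize}
\item[$(**)$] modulo $p$, the entries of $\lambda'+\rho$ are those of
$\lambda^\eps+\rho$ up to order and sign, and $w\equiv-\eps\cdot l+c$ with
$-d_r<c\le d_r$.
\end{itemize}
Codimensions are additive. So the same statement in genus $g-t$ shows that
$i_r^*i_{t,*}[-1]$ takes motives satisfying $(**)$ on $Z_t$ to successive
extensions of such motives on $Z_r$.

Let $\kappa\ge1$ be such that $\|\eps\cdot l\|\ge\kappa+d_g$ for all $\eps\ne0$.
Then $(**)$ excludes $-\kappa<w\le\kappa$. By induction, using (W1) and
Lemma~\ref{Glue}, all $X_r$ are defined and built from motives satisfying
$(**)$, and the gap is at least $\kappa$. Finally, $d_g=g(g+1)/2$.
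\end{proof}

\section{The weights contributed by congruences}\label{S4}\label{4}

We show that $k'$ cannot be omitted from Theorem~\ref{Main}~(a).

\begin{Thm}\label{Torsion}
Let $\lambda$ be $p$-small with $k\ge1$, and let $r=|\eps|$ be even and
positive. There is a level $n$ prime to $p$ such that the weight
$w(\eps)-r^2/4$ occurs in $i^*j_*\CV_\lambda$. In particular,
$\gap(\lambda,n)\le|\eps\cdot\lambda|+c_r$.
\end{Thm}

\begin{Cor}
Let $g\ge4$, $t\ge1$ and $\lambda=t\cdot(g,g-1,\ldots,1)$, so that $k=t$. For
every prime $p\ge(2g-1)(t+1)$, there is a level $n$ prime to $p$ with
$\gap(\lambda,n)=0$.
\end{Cor}

\begin{proof}
For $\eps=(1,-1,-1,1,0,\ldots,0)$, we have $\eps\cdot\lambda=0$ and $s(\eps)=5$.
So the weight $1$ occurs.
\end{proof}

Fix an odd prime $\ell$ which is a primitive root modulo $p$. Then
$\mathsf H:=Sp_{2g}(\BF_\ell)$ has order prime to $p$. We consider levels
$n=\ell n_0$, with $n_0$ prime to $\ell p$. The group
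$\mathsf S:=SL_r(\BF_\ell)$ is contained in $\Delta/\Gamma$. Let
$e\in\Lambda[\mathsf S]$ be the central idempotent of the cuspidal
representations, \emph{i.e.}, of those without invariants under the unipotent
radical of any proper parabolic sub-group.

The next proof combines Clozel's construction of cuspidal classes by automorphic
induction \cite{Cl1} with the change of weight of Ash--Stevens \cite{AS} and
Hida.

\begin{Prop}\label{Classes}
Let $r\le g$ be even and positive, $q:=r^2/4$, and let $E$ be an irreducible
algebraic representation of $GL_r$ over $\bar\BF_p$ with regular highest weight.
Then $eH^q(\Gamma,E)\ne0$ for some $n_0$.
\end{Prop}

\begin{proof}
For an open sub-group $J$ of $GL_r(\BZ_p)$, put
\[
\CX_J:=GL_r(\BQ)\backslash GL_r(\BA)/\BR_{>0}SO(r)K^pJ\;,
\]
where $K^p$ is the principal level $n$ away from $p$. Let $I$ be the pro-$p$
Iwahori sub-group, $t:=\mathrm{diag}(p^{r-1},\ldots,p,1)$, and $U:=[ItI]$. We
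claim that for any character $\chi$ of the diagonal torus of $GL_r(\BF_p)$,
there is an $n_0$ such that $U$ is non-zero on the $\chi$-eigenspace of
$eH^q(\CX_I,\bar\BF_p)$.

Fix embeddings of $\bar\BQ$ into $\BC$ and $\bar\BQ_p$. By the Grunwald--Wang
theorem, there is a totally imaginary cyclic field $L$ of degree $r$ in which
$p$ splits completely and $\ell$ is inert. It is a CM field, so it has an
algebraic Hecke character $\psi$ whose infinity type has the exponents
$0,1,\ldots,r-1$. By Chevalley's theorem on congruence sub-groups of units, we
can twist $\psi$ by a character of finite order so as to prescribe it on the
units at all places above $\ell p$. At $\ell$, take a character of
$\BF_{\ell^r}^*$ with $r$ distinct conjugates. Normalize $\psi$ to be unitary,
and order the places $v_1,\ldots,v_r$ above $p$ so that $\psi_{v_a}(p)$ has
valuation $a-(r+1)/2$. This order depends only on the infinity type. On the
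units at these places, take the Teichm\"uller lift of $\chi$.

Let $\Pi$ be the automorphic induction of $\psi$ to $GL_r$. It exists, and is
compatible with local induction at every place \cite[III.6]{AC}, \cite{He2}. The
component $\Pi_\ell$ is supercuspidal of depth zero \cite{He1}. So $\Pi$ is
cuspidal, and the vectors of level $\ell$ in $\Pi_\ell$ form a non-zero cuspidal
representation of $\mathsf S$. The component $\Pi_\infty$ is the tempered
representation having cohomology with trivial coefficients, and this cohomology
is non-zero in degree $q$ \cite[Lemme~3.14]{Cl2}. Cuspidal cohomology injects
into cohomology. Thus $\Pi$ contributes to $eH^q(\CX_I,\BC)$ for suitable $n_0$.

The component $\Pi_p$ is the normalized induction of $\bigotimes_a\psi_{v_a}$.
Its Jacquet module shows that $U$ has on the $\chi$-part of $\Pi_p^I$ the
eigenvalue
\[
\prod_a\bigl(p^{(r+1)/2-a}\psi_{v_a}(p)\bigr)^{r-a}\;,
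\]
which is a $p$-adic unit. The projectors for $e$ and $\chi$ are $p$-integral,
and the reduction of integral cohomology injects into cohomology modulo $p$.
This proves the claim.

Let $w_0$ be the longest element of the Weyl group. Since $t$ is regular, it is
the longest element of one of its two cosets under the finite Weyl group. By the
braid relations, $U$ has $[Iw_0I]$ as a left or right factor. Applying the claim
to $\chi$ or to $w_0\chi$, we see that $[Iw_0I]$ is non-zero on any prescribed
eigenspace of $eH^q(\CX_I,\bar\BF_p)$, for suitable $n_0$.

Put $\mathsf G:=GL_r(\BF_p)$, and let $\mathsf N$ be its upper unipotent
sub-group. By Shapiro's lemma,
\[
H^q(\CX_I,\bar\BF_p)
=H^q\bigl(\CX_{GL_r(\BZ_p)},\bar\BF_p[\mathsf G/\mathsf N]\bigr)\;,
\]
and $[Iw_0I]$ acts through the endomorphism $[\mathsf Nw_0\mathsf N]$ of the
coefficients. Highest weight vectors $v\in E$ and $v^*\in E^\vee$ define
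morphisms
\[
\bar\BF_p[\mathsf G/\mathsf N]\longrightarrow E\longrightarrow
\bar\BF_p[\mathsf G/\mathsf N]\;.
\]
Their composite is convolution with $x\mapsto v^*(xv)$. As the highest weight is
regular, the support of this function is exactly the big Bruhat cell. So the
composite is a non-zero multiple of $[\mathsf Nw_0\mathsf N]$ times the
projector onto one eigenspace of the torus. For suitable $n_0$, it is non-zero
on $eH^q$, whence $eH^q(\CX_{GL_r(\BZ_p)},E)\ne0$.

Each component of $\CX_{GL_r(\BZ_p)}$ is a classifying space for $\Gamma$, and
is stable under $\mathsf S$. The action of $\mathsf S$ on its cohomology is the
usual one, up to conjugation by an element of $GL_r(\BF_\ell)$. Such a
conjugation preserves $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Torsion}]
As $k\ge1$, the highest weight of $E_\eps$ is regular. Choose $n$ by
Proposition~\ref{Classes} for $E=E_\eps\otimes\bar\BF_p$, and put
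$w:=w(\eps)-r^2/4$. By Proposition~\ref{Kostant},
\[
\WH_w(e\cdot i_Z^*j_*\CV_\lambda)\ne0\;.
\]

Let $\Omega$ be the union of the boundary strata whose closure contains $Z$. It
is open in the boundary, and stable under $\mathsf S$. Let
$f:\Omega\to\Omega/\mathsf S$ be the quotient map, and put
\[
X:=e\cdot f_*\bigl(i^*j_*\CV_\lambda|_\Omega\bigr)\;.
\]
A stratum $Z''\ne Z$ of $\Omega$ belongs to a primitive sub-lattice
$0\ne V''\subsetneq V'$. Let $\mathsf N''$ be the unipotent radical of the
stabilizer of $V''$ in $\mathsf S$. It is contained in the unipotent radical of
the stabilizer of $V''$ in $\mathsf H$. By Theorem~\ref{Formula} for $Z''$, it
acts trivially on the graded pieces of a tower on $i_{Z''}^*j_*\CV_\lambda$. Its
order being invertible, it acts trivially on this motive. But $e$ annihilates
the averaging idempotent of $\mathsf N''$.

So $X$ is supported on $f(Z)\cong Z$, where it equals
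$e\cdot i_Z^*j_*\CV_\lambda$. Hence $w$ occurs in $X$. Restriction to $\Omega$
and $f_*$ are weight exact, so by (W1), $w$ occurs in $i^*j_*\CV_\lambda$. The
gap is then at most $\max(-w,w-1)\le|\eps\cdot\lambda|+c_r$.
\end{proof}

\begin{Rem}
Let $\lambda$ be $p$-small. Up to errors depending only on $g$,
Theorems~\ref{Main} and \ref{Torsion} place the minimum of $\gap(\lambda,n)$
over all $n$ prime to $p$ between two minima of $|\eps\cdot\lambda|$. The lower
one is taken over all $\eps\ne0$, and the upper one over those for which
$|\eps|$ is even or equal to one. We expect the lower one to be the correct
value, but do not prove this: Proposition~\ref{Classes} needs a CM field of
degree $r$. In particular, for $g=3$ we do not know whether a hypothesis on
$|k_1-k_2-k_3|$ is necessary.
\end{Rem}

\begin{thebibliography}{GHM}

\bibitem[An]{An} G.~Ancona, {\it D\'ecomposition de motifs ab\'eliens},
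Manuscripta Math.~{\bf 146} (2015), 307--328.

\bibitem[Ao]{Ao} K.~Aoki, {\it The weight complex functor is symmetric
monoidal}, Adv.\ Math.~{\bf 368} (2020).

\bibitem[AC]{AC} J.~Arthur, L.~Clozel, {\it Simple algebras, base change, and
the advanced theory of the trace formula}, Ann.\ of Math.\ Studies~{\bf 120}
(1989).

\bibitem[As]{As} A.~Ash, {\it Small-dimensional classifying spaces for
arithmetic subgroups of general linear groups}, Duke Math.\ J.~{\bf 51} (1984),
459--468.

\bibitem[AS]{AS} A.~Ash, G.~Stevens, {\it Cohomology of arithmetic groups and
congruences between systems of Hecke eigenvalues}, J.\ reine angew.\
Math.~{\bf 365} (1986), 192--220.

\bibitem[Bo]{Bo} M.V.~Bondarko, {\it On weight complexes, pure functors, and
detecting weights}, J.~Algebra~{\bf 574} (2021), 617--668.

\bibitem[BI]{BI} M.V.~Bondarko, M.A.~Ivanov, {\it On Chow weight structures for
$cdh$-motives with integral coefficients}, St.~Petersburg Math.\ J.~{\bf 27}
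(2016), 869--888.

\bibitem[CO]{CO} W.~Casselman, M.S.~Osborne, {\it The $\Fn$-cohomology of
representations with an infinitesimal character}, Compositio Math.~{\bf 31}
(1975), 219--227.

\bibitem[Ca]{Ca} M.~Cavicchi, {\it On the boundary and intersection motives of
genus 2 Hilbert--Siegel varieties}, Doc.\ Math.~{\bf 24} (2019), 1033--1098.

\bibitem[CD]{CD} D.-C.~Cisinski, F.~D\'eglise, {\it Integral mixed motives in
equal characteristic}, Doc.\ Math., Extra Vol.\ Merkurjev (2015), 145--194.

\bibitem[Cl1]{Cl1} L.~Clozel, {\it On the cuspidal cohomology of arithmetic
subgroups of $SL(2n)$ and the first Betti number of arithmetic 3-manifolds},
Duke Math.\ J.~{\bf 55} (1987), 475--486.

\bibitem[Cl2]{Cl2} L.~Clozel, {\it Motifs et formes automorphes: applications du
principe de fonctorialit\'e}, in {\it Automorphic forms, Shimura varieties, and
$L$-functions~I}, Academic Press (1990), 77--159.

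\bibitem[DP]{DP} C.~De Concini, C.~Procesi, {\it A characteristic free approach
to invariant theory}, Adv.\ Math.~{\bf 21} (1976), 330--354.

\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai, {\it Degeneration of abelian
varieties}, Springer (1990).

\bibitem[GHM]{GHM} M.~Goresky, G.~Harder, R.~MacPherson, {\it Weighted
cohomology}, Invent.\ Math.~{\bf 116} (1994), 139--213.

\bibitem[H+]{H} J.~Hasan, H.~Hassan, M.~Lin, M.~Manivel, L.~McBeath, B.~Moonen,
{\it Integral aspects of Fourier duality for abelian varieties},
arXiv:2407.06184.

\bibitem[He1]{He1} G.~Henniart, {\it Correspondance de Langlands--Kazhdan
explicite dans le cas non ramifi\'e}, Math.\ Nachr.~{\bf 158} (1992), 7--26.

\bibitem[He2]{He2} G.~Henniart, {\it Induction automorphe globale pour les corps
de nombres}, Bull.\ Soc.\ Math.\ France~{\bf 140} (2012), 1--17.

\bibitem[J1]{J1} J.C.~Jantzen, {\it Representations of algebraic groups}, 2nd
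ed., Amer.\ Math.\ Soc.\ (2003).

\bibitem[J2]{J2} J.C.~Jantzen, {\it Representations of Lie algebras in prime
characteristic}, in {\it Representation theories and algebraic geometry}, Kluwer
(1998), 185--235.

\bibitem[K]{Ku} K.~K\"unnemann, {\it On the Chow motive of an abelian scheme},
in {\it Motives}, Proc.\ Sympos.\ Pure Math.~{\bf 55}, Part~1 (1994), 189--205.

\bibitem[LZ]{LZ} G.I.~Lehrer, R.B.~Zhang, {\it The Brauer category and invariant
theory}, J.\ Eur.\ Math.\ Soc.~{\bf 17} (2015), 2311--2351.

\bibitem[MT]{MT} A.~Mokrane, J.~Tilouine, {\it Cohomology of Siegel varieties
with $p$-adic integral coefficients and applications}, Ast\'erisque~{\bf 280}
(2002), 1--95.

\bibitem[P1]{P1} R.~Pink, {\it Arithmetical compactification of mixed Shimura
varieties}, Bonner Math.\ Schriften~{\bf 209} (1990).

\bibitem[P2]{P2} R.~Pink, {\it On $\ell$-adic sheaves on Shimura varieties and
their higher direct images in the Baily--Borel compactification}, Math.\
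Ann.~{\bf 292} (1992), 197--240.

\bibitem[PT]{PT} P.~Polo, J.~Tilouine, {\it Bernstein--Gelfand--Gelfand
complexes and cohomology of nilpotent groups over $\BZ_{(p)}$ for
representations with $p$-small weights}, Ast\'erisque~{\bf 280} (2002), 97--135.

\bibitem[Wi1]{W1} J.~Wildeshaus, {\it On the boundary motive of a Shimura
variety}, Compositio Math.~{\bf 143} (2007), 959--985.

\bibitem[Wi2]{W2} J.~Wildeshaus, {\it Chow motives without projectivity},
Compositio Math.~{\bf 145} (2009), 1196--1226.

\bibitem[Wi3]{W3} J.~Wildeshaus, {\it Chow motives without projectivity, II},
Int.\ Math.\ Res.\ Notices (2020), arXiv:1705.10502.

\bibitem[Wi4]{W4} J.~Wildeshaus, {\it On the intersection motive of certain
Shimura varieties: the case of Siegel threefolds}, Ann.\ $K$-Theory~{\bf 4}
(2019), 525--561, arXiv:1706.02743.

\end{thebibliography}
\end{document}
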